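# The spectrum determines a generic k-local Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cotler, Penington and Ranard conjectured that almost every $k$-local Hamiltonian is determined by its eigenvalues, up to one-site unitaries, permutations of sites and transposition. We prove this for every $k\ge2$, every local dimension, and all sufficiently large numbers of sites.

## 1. Introduction

Fix $d,k\ge2$. Let $V$ be the real space of Hermitian operators on $(\mathbb C^d)^{\otimes n}$ that are sums of terms acting on at most $k$ sites. Let $G$ be the compact group acting on $V$ generated by conjugation by $G^0=SU(d)^n$, permutations of sites, and transposition. Call $H\in V$ *determined* if every element of $V$ with the same eigenvalues and multiplicities lies in $GH$.

**Theorem.** There is $n_0(d,k)$ such that, for $n\ge n_0$, every $H\in V$ outside a proper real algebraic subset is determined.

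Thus a generic $k$-local Hamiltonian is $k$-local in only one factorization into $n$ sites of dimension $d$, up to the equivalence of [CPR]. We do not estimate $n_0$. We make no claim about geometrically local or translation-invariant Hamiltonians, which form null subsets of $V$.

**Previous results.** Cotler, Penington and Ranard [CPR, §4.2] posed the problem. They proved that generic Hermitian matrices have no local presentation. Their finiteness and uniqueness theorems are conditional on the existence of a suitable example at the given system size, and they found examples numerically for certain small systems. To my knowledge, neither conclusion was known for all large $n$, even for $d=k=2$. Related reconstruction theorems use other data, such as an eigenvector [QR] or the spectra of nested minors [MS]. The non-uniqueness results in [S] concern a stricter notion of equivalence.

**Method.** O'Loughlin [O] studies the structured matrices that are unitarily equivalent to a member of a semialgebraic family. He bounds the dimension of this set by that of the family plus that of a small compact group. We apply this idea to the critical locus of the spectral map. The local Hamiltonians unitarily equivalent to a critical one have codimension at least two, so they cannot disconnect $V$ (§§8–9). Uniqueness therefore propagates from a single open set, which we construct in §§3–7.

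Throughout, $n$ is large in terms of $d,k$. Put
$$g=n(d^2-1),\qquad D=\dim V-g,\qquad \|H\|^2=d^{-n}\operatorname{tr}H^*H .$$

## 2. Preliminaries

Let $\Omega=\{0,\dots,d-1\}^n$, and let the *weight* $w(s)$ count the nonzero letters of $s\in\Omega$. Let $\mathcal P_l$ be the complex functions of *degree* at most $l$, that is, sums of functions of at most $l$ sites. For any $z\in\Omega$, the products of indicators $[s_i=c]$, $c\ne z_i$, over distinct sites form a basis of monomials centred at $z$. Coefficients of order at most $l$ are determined by values on the Hamming ball $\mathrm{Ball}(z,l)$. The diagonal elements of $V$ form the real part $C$ of $\mathcal P_k$.

A *move* $\mu$ is a nonempty set of changes $(i:a_i\to b_i)$, $a_i\neq b_i$, at distinct sites. These sites form its support $S(\mu)$. Unless stated otherwise, $|\mu|\le k$. The move applies to $s$ if $s_i=a_i$ on its support.

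An off-diagonal $x\in V_{\mathbb C}$ is specified by *amplitudes* $x_\mu(s)=\langle\mu s|x|s\rangle$. These are arbitrary functions of degree at most $k-|\mu|$ in the sites outside $S(\mu)$. Hermiticity means $x_{\mu^{-1}}=\bar x_\mu$. For $h\in\mathcal P_k$ put
$$\Delta_\mu(s)=h(s)-h(\mu s).$$
This is a function of degree at most $k-1$ in the sites outside $S(\mu)$.

Call amplitudes and operators *normalized* if $x_\mu(0)=0$ whenever $|\mu|=1$. Near an injective $h\in C$, the implicit function theorem gives a smooth retraction onto the normalized Hamiltonians, implemented by elements of $G^0$ near the identity. Indeed, the derivative of each entry to be removed is an entry of the generator times a nonzero difference of values of $h$.

The average $\langle y\rangle(w)$ of $y\in\mathcal P_l$ over configurations of weight $w$ is a polynomial of degree at most $l$. We evaluate it at real arguments too. Call $t$ *central* if $n/4\le t\le n-n/(2d)$.

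**Lemma 1.**

(a) Let $y$ have degree at most $l$ on $m\ge2l$ sites. Then $\langle|y|^2\rangle\ge0$ on $(l-1,m-l+1)$. If it vanishes at distinct points $t_1,\dots,t_j$ there, then $y=y'\prod_i(w-t_i)$ with $\deg y'\le l-j$.

(b) Let $Y\in V_{\mathbb C}$ be off-diagonal and normalized, and put $N_Y=\langle\sum_{s'}|Y_{s's}|^2\rangle$. Then $N_Y\ge0$ at central points. If it has $k-1$ distinct central zeros, then $Y=0$.

*Proof.* For $d=2$, Blekherman's theorem and the orthogonality relations in [FM, §3.2] state the following. One can write $y=\sum_{i+j\le l}w^iy_{ij}$, with $y_{ij}$ multilinear, homogeneous of degree $j$, and killed by $\sum_a\partial/\partial s_a$. For suitable norms independent of $t$,
$$\langle|y|^2\rangle(t)=\sum_j t^{\underline j}(m-t)^{\underline j}\Big\|\sum_it^iy_{ij}\Big\|_j^2,$$
where underlines denote falling powers. This gives (a) for $d=2$.

For general $d$, average over the subcubes $\prod_i\{0,c_i\}$, $c_i\ne0$. The quotients on these subcubes glue, because each is determined on weights at most $l-1$, where the divisor is nonzero.

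For (b), $N_Y$ is a sum over $\mu$ of the probability that $\mu$ applies times the conditional average of $|Y_\mu|^2$. The first factor is a positive multiple of falling powers of $w$ and $n-w$, so it is positive at central points. By (a), $Y_\mu=0$ if $|\mu|>1$, and $Y_\mu=c\prod_i(w-t_i)$ if $|\mu|=1$. Normalization gives $c=0$. ∎

**Lemma 2.** Let $\Delta=y_0+y_1+\dots+y_r$, where the summands depend on disjoint sets of sites. Suppose $\deg y_0\le j$, and each other summand is a function of $j\ge1$ sites of degree exactly $j$. If $Q\ne0$ and $2\deg Q<r$, then $\deg(\Delta Q)=\deg Q+j$.

*Proof.* Work in the associated graded algebra. Taking the component of highest degree in the sites of $y_1,\dots,y_r$ lets us omit $y_0$. On its own sites, $y_e$ annihilates every element of positive degree. Multiplication by $\sum y_e$ is therefore a direct sum of raising operators of Boolean lattices. These are injective below the middle level, which is the only range that occurs. ∎

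## 3. An extremal Hamiltonian

For a density matrix $\rho$, define $\Lambda\rho\in V$ by $d^{-n}\operatorname{tr}(H\Lambda\rho)=\operatorname{tr}(H\rho)$ for all $H\in V$. Then $H_0=\Lambda(|0\rangle\langle0|)$ is the diagonal function $f(w)$, where
$$f(w)=[z^k]\,(1+(d-1)z)^{n-w}(1-z)^{w-1}.$$
Put $M=f(0)=\|H_0\|^2$. Call the case $d=2$, $k$ even, *exceptional*. In that case $f(n+1-w)=f(w)$. We need three facts.

* **(F1)** For $j=\pm1,\dots,\pm k$, the polynomial $f(w)-f(w+j)$ has $k-1$ simple central roots. Different $j$ share no root.
* **(F2)** On $[0,n]$, $M-f(w)\ge cn^{k-1}w$ with $c=c(d,k)>0$. In the exceptional case, replace the last $w$ by $\min(w,n-w)$.
* **(F3)** If $0\le w\le4k^2$, $0\le w'\le n$ and $f(w')=f(w)$, then $w'=w$ or, in the exceptional case, $w'=n+1-w$.

To prove them, substitute $dw=(d-1)n-u\sqrt{(d-1)n}$. The generating function shows that $((d-1)n)^{-k/2}f$ tends coefficientwise to the Hermite polynomial $[z^k]e^{uz-z^2/2}$. So $f$ has $k$ simple real roots within $O(\sqrt n)$ of $(d-1)n/d$, and its critical points $\xi_i$ have spacing of order $\sqrt n$. Taylor expansion about $w+j/2$ puts the roots in (F1) at $\xi_i-j/2+o(1)$.

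To the left of its roots, $f$ is convex and decreasing. Between them it is $O(n^{k/2})$, and to their right it is monotone. Also $M\sim(d-1)^kn^k/k!$ and $f(n)\sim(-n)^k/k!$. Together with the exceptional symmetry, these observations give (F2) and (F3).

The next proof bounds a sum of "sector lengths"; see [WG] for related qubit inequalities.

**Proposition 3.** Let $h\in C$ with $\|h-H_0\|\le1$. If $H\in V$ is isospectral to $h$, then $\operatorname{dist}(H,G^0H_0)\le3\|h-H_0\|$.

*Proof.* We show that $\|\Lambda\rho\|^2\ge M-1$ implies
$$\operatorname{dist}(\Lambda\rho,G^0H_0)^2\le4(M-\|\Lambda\rho\|^2).\tag{1}$$
In particular $\|\Lambda\rho\|^2\le M$ always. This suffices, because an eigenstate $\rho$ of $H$ with eigenvalue $h(0)$ satisfies
$$\|H-\Lambda\rho\|^2+(M-\|\Lambda\rho\|^2)=\|h\|^2-2h(0)+M=\|h-H_0\|^2.$$

*Step 1: a product approximation.* Some product state has $\Lambda\rho$-energy at least $\|\Lambda\rho\|^2-o(n^k)$, uniformly in $\rho$. This follows from the argument of Brandão and Harrow [BH], which we recall.

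Measure the sites of $\rho$ in random order with a fixed informationally complete measurement. The average entropy $e_m$ of an outcome given the preceding $m$ outcomes is bounded and nonincreasing. Hence $e_m-e_{m+k}=O(n^{-1/2})$ for some $m\le\sqrt n$. Given $m$ outcomes, the next $k$ have average total correlation $\sum_{j<k}(e_m-e_{m+j})=O(n^{-1/2})$.

By Pinsker's inequality and informational completeness, the conditional state of these $k$ sites is on average $O(n^{-1/4})$-close to the product of its marginals. The operator $\Lambda\rho$ has one bounded term for each set of at most $k$ sites, and $O(n^{k-1/2})$ terms meet measured sites. The claim follows.

*Step 2: the diagonal part.* Choose local bases so that $|0\rangle$ maximizes the energy of $\Lambda\rho$ among product states. Freezing all other sites at $0$ gives a one-site operator with top eigenvector $|0\rangle$. Diagonalizing these operators makes $\Lambda\rho$ normalized.

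Write $\langle0|\Lambda\rho|0\rangle=\operatorname{tr}\rho H_0=M-\Gamma$. Then $0\le\Gamma=o(n^k)$, and
$$\|\operatorname{diag}\Lambda\rho\|^2=\operatorname{tr}(\rho\operatorname{diag}\Lambda\rho)\le M-\Gamma .$$
We will bound the squared norm of the off-diagonal part by $\Gamma/2$. Then $\|\Lambda\rho\|^2\le M-\Gamma/2$ and $\|\Lambda\rho-H_0\|^2\le2\Gamma$, which proves (1).

*Step 3: the off-diagonal part.* The *defects* of $s$ are its nonzero sites. In the exceptional case they are instead its minority sites, with ties broken arbitrarily. Let $W$ count the defects, and draw $s$ with probability $\rho_{ss}$. By (F2), $\gamma:=\mathbb EW/n=O(\Gamma/n^k)=o(1)$.

Fix $0<\eta<1/4$. Let $p_i$ be the probability that $i$ is a defect. Let $p_{ij}$ be the probability that $i,j$ are defects and $W\le2\eta n$. Then $\sum p_i=\gamma n$ and $\sum p_{ij}\le2\eta\gamma n^2$.

The squared norm in question is at most $d^k\sum|c(\mu,\chi)|^2$, where
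$$c(\mu,\chi)=\sum_{s:\ \mu\text{ applies}}\chi(s)\rho_{\mu s,s}$$
and $\chi$ ranges over characters of $\mathbb Z_d^n$ of degree at most $k-|\mu|$ supported outside $S(\mu)$. By positivity of $\rho$ and Cauchy–Schwarz, the part of this sum over a set $\mathcal A$ has squared modulus at most $\Pr(\mathcal A)\Pr(\mu\mathcal A)$.

The part with $W(s)>\eta n$ therefore contributes $O(\beta)$, where $\beta=\gamma^2/\eta^2$. In the remaining part, each site of $S(\mu)$ is a defect of $s$ or of $\mu s$, and defects outside $S(\mu)$ are common to both. Splitting into cases gives, with constants depending only on $d,k$,
$$\begin{aligned}
|c(\mu,\chi)|^2&\lesssim\beta+p_{ij}+p_ip_j &&(i\ne j\text{ in }S(\mu)),\\
|c(\mu,\chi)|^2&\lesssim\beta+p_i&&(S(\mu)=\{i\}),\\
|c(\mu,\chi)-c(\mu,\chi')|^2&\lesssim\beta+\textstyle\sum_{j\in U}p_{ij}&&(S(\mu)=\{i\}).
\end{aligned}$$
In the last line $\chi,\chi'$ both have degree $k-1$, and $U$ is the union of their supports. The two characters agree unless $U$ contains a defect.

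For a one-site move, normalization says $\sum_\chi c(\mu,\chi)=0$. So the mean of $c(\mu,\chi')$ over degree $k-1$ has squared modulus $O((\beta+p_i)/n^2)$. Use this and the third bound for degree $k-1$, and the second bound for lower degrees. Summing gives
$$\sum|c(\mu,\chi)|^2\lesssim n^k(\beta+\eta\gamma+\gamma/n)\lesssim\Gamma(\gamma/\eta^2+\eta+1/n).$$
Take $\eta$ small and then $n$ large. ∎

From now on $n$ is fixed in all limits.

## 4. Rigid diagonal Hamiltonians

In the exceptional case, identify $\Omega$ with $\{0,1\}^{\{0,\dots,n\}}$ modulo the global flip, by $s_i=\tilde s_i\oplus\tilde s_0$. For even $l$, this *lifts* $\mathcal P_l$ onto the flip-invariant functions of degree at most $l$. Let $\Pi=S_{n+1}$ act on $\Omega$ in this way.

In the other cases, let $\Pi$ be generated by permutations of sites and of the nonzero letters at each site. These are induced by $G$. In all cases $\Pi$ preserves $C$ and fixes $H_0$.

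Choose a real $A\in\mathcal P_1$ with rationally independent monomial coefficients. Choose a real polynomial $q$ of degree $k-1$ with distinct central roots, placed symmetrically about $(n+1)/2$. Put $H_1=q(w)A$.

**Proposition 4.** There is $\delta>0$ with the following property. Let
$$h=H_0+\varepsilon(H_1+h_2),\qquad 0<\varepsilon<\delta,\quad h_2\in C,\quad\|h_2\|<\delta.$$
Then every element of $V$ isospectral to $h$ lies in $G(h\circ\pi)$ for some $\pi\in\Pi$.

*Proof.* Consider any sequence of isospectral pairs $(h,H)$ with $\varepsilon\to0$ and $h_2\to0$. It suffices to prove the conclusion along a subsequence.

By Proposition 3 we may assume $H=H_0+O(\varepsilon)$. Since $f(0)\ne f(1)$, a local unitary $I+O(\varepsilon)$ removes the entries between weights zero and one. Local unitaries fixing $|0\rangle$, and hence $H_0$, then normalize $H$. So we may assume $H=H_0+\varepsilon(B+o(1))$ with $H$ and $B$ normalized.

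*First order.* Let $B_0=b+Y$ be the weight-preserving part of $B$, with diagonal $b$. The normalized trace of $B_0^2$ in weight $w$ is
$$m(w)=\langle b^2\rangle(w)+N_Y(w).$$
The compressions of $B$ and $H_1$ to each eigenspace of $H_0$ are isospectral. Apply this to the weights $w\le4k^2$, using (F3).

In the non-exceptional cases we obtain the polynomial identity $m=q^2\langle A^2\rangle$. In the exceptional case, these two polynomials have the same image under
$$m\mapsto(n+1-w)m(w)+w\,m(n+1-w).$$
In both cases, positivity at central points and the symmetry of the roots show that $m$ vanishes at the roots of $q$. By Lemma 1, $Y=0$ and $b=q(w)A'$ with $A'\in\mathcal P_1$.

In the non-exceptional cases, weights zero and one show that $A'$ has the constant term of $A$ and a permutation of its other coefficients. Weight two and rational independence determine which coefficients belong to a common site.

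In the exceptional case, write $A=a_0+\sum a_iZ_i$ with $Z_i=(-1)^{s_i}$. The lift of $H_1$ is $q(\tilde w)\sum_{i=0}^na_iZ_i$. The eigenspaces considered correspond to the slices $\tilde w=w$, and the first two determine the multiset $\{a_0,\dots,a_n\}$.

Thus in all cases $b=H_1\circ\pi$ for some $\pi\in\Pi$. Moreover $b$ has simple spectrum on each eigenspace considered.

*Second order.* Write $H=h'+X^0+X^1$. Here $h'$ is diagonal, $X^0=o(\varepsilon)$ is off-diagonal and preserves weight, and $X^1=O(\varepsilon)$ changes weight. Put
$$t=\varepsilon^{-1}\|X^0\|^2+\|X^1\|^2=o(\varepsilon).$$

Fix $s$ with $w(s)\le4k^2$. The number $E=h(\pi s)=h'(s)+o(\varepsilon)$ is an eigenvalue of $H$. On $|s\rangle^\perp$, the diagonal matrix $\Theta=E-h'$ has entries of exact order $\varepsilon$ in the $H_0$-eigenspace of $s$, and of exact order one elsewhere.

Let $v$ be the $s$-column of $X=X^0+X^1$. Then $|\Theta|^{-1/2}X|\Theta|^{-1/2}=o(1)$ on $|s\rangle^\perp$, and $v^*|\Theta|^{-1}v=O(t)$. The Schur complement formula gives $E-h'(s)=v^*\Theta^{-1}v+o(t)$. This is $O(t)=o(\varepsilon)$, so
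$$h(\pi s)-h'(s)=\sum_{s'\ne s}\frac{|X_{s's}|^2}{h'(s)-h'(s')}+o(t).$$

Suppose $t\neq0$ along a subsequence. Pass to limits $Y^0$ of $X^0/\sqrt{\varepsilon t}$ and $Y^1$ of $X^1/\sqrt t$. They are normalized and not both zero. On these low weights, the function
$$\sum_{w(s')\ne w(s)}\frac{|Y^1_{s's}|^2}{f(w(s))-f(w(s'))}+\sum_{\substack{w(s')=w(s)\\ s'\neq s}}\frac{|Y^0_{s's}|^2}{q(w(s))(A'(s)-A'(s'))}\tag{2}$$
agrees with an element of $C$.

Average (2) over each weight. The second sum cancels by antisymmetry. If $Y^{1,j}$ is the part of $Y^1$ that shifts weight by $j$, then
$$\sum_{j\ne0}\frac{N_{Y^{1,j}}(w)}{f(w)-f(w+j)}$$
agrees with a polynomial of degree at most $k$ for $0\le w\le4k^2$. By degree counting it does so identically. By (F1) and Lemma 1(b), $Y^1=0$.

Now multiply (2) by $A'(s)$ and average. This shows that $N_{Y^0}/(2q)$ is a polynomial, so $Y^0=0$, a contradiction.

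Hence eventually $t=0$. Then $H=h'$ agrees with $h\circ\pi$ on a ball of radius at least $k$, and so everywhere. ∎

## 5. A test perturbation

Fix a set $J$ of $7k$ sites. Let $\Delta$ have degree $k-1$ in the sites outside $S(\mu)$. Call it *nondegenerate* if, after any freezing of the sites in $J$,
$$\deg(\Delta Q)=\deg Q+k-1$$
for all nonzero $Q$ of degree at most $k-1$ in the remaining sites. This is an open condition. It makes multiplication by $\Delta$ injective on $\mathcal P_{k-1}$.

If $\mu$ shifts weight by $j\ne0$, put $\Delta^0_\mu=f(w)-f(w+j)$. Otherwise put $\Delta_\mu^0=q(w)$. These functions are nondegenerate by Lemma 2, applied to their linear factors. For $h$ as in Proposition 4 and $\pi\in\Pi$, a scalar multiple of the function $\Delta_\mu$ of $h\circ\pi$ tends to $\Delta^0_\mu$ as $\delta\to0$.

A *triangle* consists of three configurations pairwise joined by moves. Its *holonomy* is the product of the amplitudes around it, regarded as a function of the unchanged sites.

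**Lemma 5.** There are a normalized off-diagonal $x\in V$ and neighbourhoods of the $\Delta^0_\mu$, consisting of nondegenerate functions, with the following properties. Each $x_\mu$ is nonzero and depends only on sites in $J$, and $x_\mu=1$ if $|\mu|=k$. Below, $y,y'$ are amplitudes of degree at most $k-|\mu|$.

* **(X1)** If $\Delta$ is nondegenerate and $\bar x_\mu y+x_\mu y'\in\Delta\mathcal P_{k-1}$, then $(y,y')=c(x_\mu,-\bar x_\mu)+(c_1\Delta,c_2\Delta)$. Here $c_1=c_2=0$ unless $|\mu|=1$.
* **(X2)** Let $\Delta$ lie in the neighbourhood of $\Delta_\mu^0$, and let $y$ be normalized. If $|y|^2\in\Delta\mathcal P_{k-1}$, then $y=0$. If $|y|^2-|x_\mu|^2\in\Delta\mathcal P_{k-1}$, then $y$ is a unimodular multiple of $x_\mu$ or $\bar x_\mu$.
* **(X3)** If a triangle has $j\ge1$ sides of size less than $k$, the $2^j$ functions obtained from its holonomy by conjugating any subset of those amplitudes are linearly independent. If $\mu,\nu$ have disjoint supports and $|\mu|+|\nu|\le k$, the holonomies of $(s,\mu s,\nu s)$ and $(s,\mu s,\mu\nu s)$ have linearly independent imaginary parts.

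*Proof.* For $|\mu|=k$, (X1) and (X2) follow by comparing degrees. Suppose $l=k-|\mu|\ge1$.

Choose two disjoint blocks of $3k$ sites in $J\setminus S(\mu)$. On the first, choose a configuration $z$ of weight $l+1$ and put
$$u(s)=\prod_{j=l+1}^{2l}(\operatorname{dist}(s,z)-j).$$
Define $v$ likewise on the second block. Both vanish at $0$. We first consider $x_\mu=u+iv$.

By Lemma 1(a), a function of degree at most $l$ on the first block that vanishes on $\{u=0\}$ is a multiple of $u$, and $\deg u=l$. Extend $u$ and $v$ to degree-adapted bases on their blocks, and take products with monomials in the other sites. The only products of degree at most $l$ involving $u$ or $v$ are $u$ and $v$ themselves. Hence a function of degree at most $l$ vanishing on $\{u=0\}$, on $\{v=0\}$, or on their intersection lies in $\mathbb Cu$, $\mathbb Cv$, or $\operatorname{span}(u,v)$, respectively.

*Proof of (X1).* Suppose $uy_1+vy_2=0$ with $\deg y_i\le l$. The set $\{u\ne0\}$ contains a ball of radius $l$ in its block. So $y_1$ vanishes on $\{v=0\}$ and is a multiple of $v$. Likewise $y_2$ is a multiple of $u$. Therefore the solutions of $\bar x_\mu y+x_\mu y'=0$ are exactly the multiples of $(x_\mu,-\bar x_\mu)$. This persists when $x_\mu$ is slightly perturbed.

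Now let $\bar x_\mu y+x_\mu y'=\Delta Q$. Freezing $J$ shows that $Q$ depends only on $J$, and that $Q=0$ if $l<k-1$. If $l=k-1$, let $^\circ$ denote the part of degree $k-1$ in the sites outside $J$. It does not depend on the freezing, and $\bar x_\mu y^\circ+x_\mu y'^\circ=Q\Delta^\circ$. Independence of $x_\mu,\bar x_\mu$ gives $y^\circ=c_1\Delta^\circ$ and $y'^\circ=c_2\Delta^\circ$. Subtracting $(c_1\Delta,c_2\Delta)$ reduces to $Q=0$.

*Proof of (X2).* First take $\Delta=\Delta_\mu^0$ and $x_\mu=u+iv$. The first assertion follows from Lemma 1(a) and normalization.

For the second, freeze $J$ at a common zero of $u,v$. Lemma 1(a) gives $y=c\Delta$ there. The constant $c$ is zero if $l<k-1$, and is determined by $y^\circ$ otherwise. Thus $y-c\Delta\in\operatorname{span}(u,v)$, and normalization gives $c=0$. Nondegeneracy now forces $|y|^2=u^2+v^2$. Since $u^2,uv,v^2$ are independent, $y=e^{i\theta}(u\pm iv)$.

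Both assertions persist under small perturbations of $(x_\mu,\Delta)$ with $x_\mu$ normalized. The first persists by compactness, since $\Delta\mathcal P_{k-1}$ varies continuously. Suppose the second fails for $y_m$, with $(x_m,\Delta_m)\to(u+iv,\Delta^0_\mu)$. The first assertion and rescaling show that $y_m$ is bounded. After passing to a subsequence, conjugating and changing phases, we may assume that $y_m\to u+iv$ and that $y_m-x_m$ is real-orthogonal to $ix_m$. A limit of $(y_m-x_m)/\|y_m-x_m\|$ is then a normalized unit solution of the linearized equation, real-orthogonal to $i(u+iv)$. This contradicts (X1).

*Proof of (X3).* Each condition is real Zariski-open among normalized Hermitian families of amplitudes depending only on $J$. Each can be satisfied: give each of the at most four relevant nonconstant amplitudes the form $[s_a=1]+i[s_b=1]$, on disjoint pairs of unchanged sites. So a generic small perturbation satisfies all the conditions. ∎

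## 6. Separating the terms of perturbation theory

Put $R_\mu(s)=1/\Delta_\mu(s)$ if $\mu$ applies to $s$, and $R_\mu(s)=0$ otherwise. If $h(s)$ is a simple eigenvalue of $h$ and $y$ is off-diagonal, the nearby eigenvalue of $h+\varepsilon y$ is the value at $s$ of
$$h+\varepsilon^2E_2(h,y)+\varepsilon^3E_3(h,y)+O(\varepsilon^4),\tag{3}$$
$$E_2=\sum_\mu y_\mu y_{\mu^{-1}}R_\mu,\qquad E_3=\sum_{\{\mu,\nu\}}T_{\mu\nu}R_\mu R_\nu .$$
The last sum is over pairs for which $(s,\mu s,\nu s)$ is a triangle, and $T_{\mu\nu}$ is the sum of its two oriented holonomies. The expansion is analytic in $(h,y,\varepsilon)$.

To separate these terms we use sparse Hamiltonians. Put $K=k^3+10k$. Constants $L$, and then $r$, will be chosen large in terms of $d,k$.

Take a $k$-uniform hypergraph on the sites with no cycles of length $2$, $3$ or $4$. Each edge is to have an *owner* among its sites and a *type* $c\in\{1,\dots,d-1\}$, and each site is to own $2r$ edges of each type.

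Such a hypergraph exists for large $n$. Add edges one at a time. Choose the other $k-1$ sites of each edge among the sites of degree at most $4kr(d-1)$, of which there are at least $n/2$, at distance at least four from each other and from the owner. This is possible because all degrees stay bounded.

Let $N(j)$ be the union of the edges through $j$. The absence of short cycles gives:
$$\text{for }j\ne i,\text{ at most one edge }e\ni i\text{ has }(e\setminus\{i\})\cap N(j)\ne\emptyset.\tag{4}$$

With $\omega=e^{2\pi i/d}$, put $\chi_e=\omega^{cs_i}\prod_{j\in e\setminus\{i\}}\omega^{s_j}$ for an edge of owner $i$ and type $c$. Call
$$h=\lambda+\sum_e\alpha_e\chi_e,\qquad\lambda\in\mathcal P_1,$$
*special* if, for each owner and type, at least $r$ edges have a common nonzero coefficient. For special $h$, (4) and Lemma 2 show that every $\Delta_\mu$ is nondegenerate. They also show that multiplication by $\Delta_\mu$ raises degree by exactly $k-1$ on $\mathcal P_{Kk}$.

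A *family* $F$ is a set of simultaneously applicable moves of one of three forms:

* a single move;
* two moves with intersecting supports;
* $\{\mu,\nu,\mu\cup\nu\}$, where $\mu,\nu$ have disjoint supports.

Let $S(F)$ be the union of the supports, and put $R_F=\prod_{\mu\in F}R_\mu$.

**Lemma 6.** Let $h$ be special, with no applicable $\Delta_\mu$ vanishing on $\mathrm{Ball}(z,L)$. Suppose that on this ball
$$\varphi+\sum_FP_FR_F=0 .$$
Here $\varphi\in\mathcal P_{K+1}$, and $P_F$ has degree at most $K$ in the sites outside $S(F)$. For $|F|\ge2$, assume that $P_F$ depends on at most $K$ sites. Then $P_F=0$ for $|F|\ge2$. Each nonzero $P_{\{\mu\}}$ equals $\Delta_\mu Q$ with $\deg Q=\deg P_{\{\mu\}}-(k-1)$.

*Proof.* Use downward induction on the size of $S=S(F)$. Terms with larger support have degree at most $K+1$ by induction, so we absorb them into $\varphi$. Fix letters $a$ on $S$ and a set $U$ of at most $Kk+k$ other sites. Let $s$ equal $a$ on $S$ and $z$ outside $S\cup U$.

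*Step 1: passing to a rational function.* For each $i\in S$ and type $c$, choose $m$ edges of that owner and type, where $m=m(d,k)$ is large. Require them to have the same nonzero coefficient and the same value of $\prod_{j\in e\setminus\{i\}}\omega^{z_j}$. Also require $e\setminus\{i\}$ to avoid:

* the set $U$;
* all $N(j)$ with $j\in S\setminus\{i\}$;
* the sites on which the $P_F$ with $S(F)=S$ and $|F|\ge2$ depend.

By (4), this is possible for large $r$. Select one site other than $i$, a *probe*, in each chosen edge.

Add $1$ modulo $d$ at $t_{i,c}$ of the probes of each class $(i,c)$. These configurations stay in the ball if $L\ge Kk+3k+2kdm$. Average the relation over all choices with the given counts. This is Minsky–Papert symmetrization, and it turns $P_F$ into a polynomial $\widehat P_F(t)$ of degree at most $K$.

For an applicable move supported in $S$, the function $\Delta_\mu$ becomes $\Delta_\mu(s)+\ell_\mu$, where
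$$\ell_\mu=\sum_{(i:a_i\to b)\in\mu}\tau_{i,b},\qquad \tau_{i,b}=\sum_c\kappa_{i,c}(\omega^{ca_i}-\omega^{cb})t_{i,c}.$$
The constants $\kappa_{i,c}$ are nonzero and independent of $s|_U$. The Fourier matrix is invertible, so $t\mapsto\tau$ is invertible. The terms with support $S$ that apply at $a$ give
$$\Psi(t)=\sum_{F}\frac{\widehat P_F(t)}{\prod_{\mu\in F}(\Delta_\mu(s)+\ell_\mu)} .$$
For $|F|\ge2$, the numerator is the constant $P_F(s)$.

The support of every other remaining term omits some $i\in S$. By (4), its $R_F$ depends on at most $2k$ probes of $i$. Its average is therefore a polynomial in $t_{i,1}$ of degree less than $p=K+2k+1$. So the product over $i\in S$ of the $p$-th differences in $t_{i,1}$ kills all these terms and $\varphi$.

This operator thus kills $\Psi$ on a grid of side $m-p$. The resulting rational function has degree bounded independently of $m$, so it vanishes identically for large $m$. A rational function killed by a $p$-th difference is a polynomial of degree less than $p$ in that variable. We may therefore replace the differences by derivatives, one variable at a time:
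$$\prod_{i\in S}\partial_{t_{i,1}}^{\,p}\Psi=0.\tag{5}$$

*Step 2: families with several moves.* Regard each $\ell_\mu$ as a zero-one vector, and take the inverse Laplace transform in $\tau$. A single move gives a distribution supported on a ray. A larger family gives a density on the planar cone spanned by its vectors.

The operator in (5) becomes multiplication by a product of linear forms. This product is not identically zero on any of these planes, since $\partial\ell_\mu/\partial t_{i,1}\ne0$ for $i\in S(\mu)$. Hence the total density on each plane is zero.

A plane contains at most three nonzero zero-one vectors, as one sees by projecting it injectively onto two coordinates. If there are three, one is the sum of the others. A plane therefore carries either one pair, with a nowhere zero exponential density on its cone, or the three families
$$\{\mu,\mu\cup\nu\},\qquad\{\nu,\mu\cup\nu\},\qquad\{\mu,\nu,\mu\cup\nu\}.$$
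In the latter case the first two have exponential densities on the two halves of the cone. The third density at $\alpha\ell_\mu+\beta\ell_\nu$ is an exponential times $\int_0^{\min(\alpha,\beta)}e^{cy}\,dy$, for some constant $c$. It is not identically zero, and it vanishes on both boundary rays. So the three densities are independent.

Thus $P_F(s)=0$ for $|F|\ge2$. As $U$ and $s|_U$ vary, this gives $P_F=0$.

*Step 3: single moves.* The remaining terms of $\Psi$ have distinct polar hyperplanes, each transverse to every derivative in (5). So none of them has a pole.

Fix $\mu$, write $P=P_{\{\mu\}}$, and set all variables except one $t=t_{i,1}$ to zero. Then $\widehat P=\sum_{j\le K}p_j(s)t^j$ vanishes at $t=-\Delta_\mu(s)/\kappa$, for a constant $\kappa\neq0$. Here $p_0=P$, and each $p_j$ has degree at most $K$ in $s|_U$. It follows that $P/\Delta_\mu$ has degree at most $Kk$ in $s|_U$.

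Since $U$ was arbitrary, the monomial coefficients of $P/\Delta_\mu$ centred at $z$ vanish in orders $Kk+1,\dots,Kk+k$. Let $Q$ be the sum of the terms of lower order. Then $\Delta_\mu Q-P$ has degree at most $Kk+k$ and vanishes on a ball of that radius. So $P=\Delta_\mu Q$. The degree formula follows because $\Delta_\mu$ raises degree exactly. ∎

We apply this to relations
$$\varphi+\sum_\mu P_\mu R_\mu+\sum_{\{\mu,\nu\}}T_{\mu\nu}R_\mu R_\nu=0,\tag{6}$$
with the same pairs as in (3). Here $\varphi\in\mathcal P_{2k}$, $\deg P_\mu\le2k-2$, and $T_{\mu\nu}$ is any function of the unchanged sites in $J$.

**Corollary 7.**

(a) For $h$ and a ball as in Lemma 6, relation (6) on the ball implies $P_\mu\in\Delta_\mu\mathcal P_{k-1}$. It also implies $T_{\mu\nu}=0$ for one-site moves at the same site, and $T_{\mu\nu}+T_{\mu,\mu\cup\nu}=0$ for disjoint supports.

(b) For Zariski-generic $h\in C$, relation (6) on $\Omega$ implies $P_\mu\in\Delta_\mu\mathcal P_{k-1}$ and $T=0$.

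(c) In the exceptional case, for generic $h\in C$, the conclusion about $P_\mu$ also holds for relations with $T=0$ formed from the lift of $h$ on $n+1$ sites.

*Proof.* For disjoint supports put $\kappa=\mu\cup\nu$ and $I=\Delta_\kappa-\Delta_\mu-\Delta_\nu$. Then
$$R_\mu R_\nu=R_\mu R_\kappa+R_\nu R_\kappa+I\,R_\mu R_\nu R_\kappa.\tag{7}$$
For special $h$, the function $I$ depends only on edges meeting both supports, hence on at most $k^3$ sites. Substituting (7) in (6) and applying Lemma 6 proves (a).

For (b), choose an injective special $h_*$, by taking $\lambda$ generic. At $h_*$, fix complements to $\Delta_\mu\mathcal P_{k-1}$ in $\mathcal P_{2k-2}$. They remain complements on a Zariski-open set. Terms with $P_\mu\in\Delta_\mu\mathcal P_{k-1}$ can be absorbed into $\varphi$. So (b) asserts injectivity of the linear map (6), with each $P_\mu$ restricted to its complement. This is a Zariski-open condition, and one complex example suffices.

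Take $h_*+\eta h'$ with $h'\in\mathcal P_2$ generic. Each $I$ changes by $\eta$ times a nonzero constant. So for small $\eta\ne0$ it is nowhere zero and depends on the same sites as before. Allow the coefficients of the larger families to be arbitrary functions of these sites and of $J$. By Lemma 6, the map $(\varphi,(P_F))\mapsto\varphi+\sum P_FR_F$ is injective at $\eta=0$, and hence for small $\eta$. Now (7) gives $IT_{\mu\nu}=0$ for disjoint supports, and then all coefficients vanish.

For (c), it likewise suffices to exhibit a flip-invariant special Hamiltonian on $n+1$ sites to which Lemma 6 applies. Take $\lambda=0$, and give the edges owned by $i$ the coefficient $\alpha_i$, with the $\alpha_i$ rationally independent. On $\mathrm{Ball}(0,L)$, for $i\in S(\mu)$, all but at most $k+L$ of these $2r$ edges make the same nonzero contribution to $\Delta_\mu$. So $\Delta_\mu\ne0$ there. ∎

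A *phase* is a family $\theta=(\theta_\mu)$ with $\theta_{\mu^{-1}}=-\theta_\mu$. It acts by $y_\mu\mapsto e^{i\theta_\mu}y_\mu$ and preserves $E_2$. Call it *pure gauge* if $\theta_\mu=\psi(\mu s)-\psi(s)$ for some $\psi$ of degree at most one. Pure gauge phases form a space of dimension $n(d-1)$, and the real ones are implemented by diagonal local unitaries.

A phase is pure gauge exactly when it sums to zero around all one-site triangles and all triangles $(s,\mu s,\mu\nu s)$ with disjoint supports. The same holds modulo $2\pi$.

**Lemma 8.** Let $x$ be as in Lemma 5. Let $h$ be as in Corollary 7(a) or (b), with all $\Delta_\mu$ nondegenerate. Let $\dot h\in\mathcal P_k$, let $\dot x$ be off-diagonal, and let $\theta$ be a complex phase. Suppose that, on the ball or on $\Omega$ respectively,
$$\dot h+d_xE_2(\dot x)+d_xE_3(i\theta x)=0.\tag{8}$$
Then each pair $(\dot x_\mu,\dot x_{\mu^{-1}})$ has the form in (X1), and $\theta$ is pure gauge.

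*Proof.* This is a relation (6) with $P_\mu=\bar x_\mu\dot x_\mu+x_\mu\dot x_{\mu^{-1}}$. The coefficient $T_{\mu\nu}$ is $-2$ times the sum of $\theta$ around the triangle, times the imaginary part of its holonomy. Apply Corollary 7, (X1) and (X3). ∎

## 7. An open set of determined Hamiltonians

**Proposition 9.** The determined Hamiltonians contain a nonempty open subset of $V$.

*Proof.* Choose a generic $h$ in the open set of Proposition 4, with $\delta$ small. We may assume that every $h\circ\pi$ is injective, satisfies Corollary 7(b),(c), and has its $\Delta_\mu$, up to scalars, in the neighbourhoods of Lemma 5. We may also assume that
$$\mathcal S_h=\mathcal P_{2k}+\sum_\mu\mathcal P_{2k-2}R_\mu$$
has maximal dimension, so that it varies continuously near $h$.

Let $H_m=h_m+\varepsilon_mx_m$ be normalized, with $h_m\to h$, $x_m\to x$ and $\varepsilon_m\downarrow0$. Let $H'_m\in V$ be isospectral to $H_m$. We show that $H_m'\in GH_m$ along a subsequence. It follows that an open set of normalized Hamiltonians near $h$ is determined, and the retraction of §2 then finishes the proof.

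By compactness and Proposition 4, we may assume that $H'_m=h'_m+X_m$ is normalized and tends to $h\circ\pi$. We may also assume that $\pi$ is the identity, unless we are in the exceptional case and $\pi$ moves the extra site $0$. The eigenvalue of $H'_m$ labelled $s$ equals that of $H_m$ labelled $\pi s$.

Suppose $\|X_m\|/\varepsilon_m$ is unbounded. Dividing the eigenvalue expansions by $\|X_m\|^2$ gives a normalized $Y\neq0$ with $E_2(h\circ\pi,Y)\in C$. This contradicts Corollary 7(b) and (X2). So we may assume $X_m=\varepsilon_my_m$ with $y_m\to y$. By (3),
$$h'_m=h_m\circ\pi+O(\varepsilon_m^2),\qquad E_2(h\circ\pi,y)\circ\pi^{-1}-E_2(h,x)\in C.\tag{9}$$

Suppose $\pi$ moves site $0$, and lift (9) to $n+1$ sites. Since $|x_\mu|=|x_{\mu^{-1}}|$, the lift of $E_2(h,x)$ is a sum $\sum P_\mu R_\mu$ over moves avoiding $0$. Here $P_\mu$ is the lift of $|x_\mu|^2$, of degree at most $2k-2$. The other term in (9) lifts to such a sum over moves avoiding some site $i\ne0$. Apply Corollary 7(c) to a flip $\mu$ of site $i$, and restrict to $\tilde s_0=0$. This gives $|x_\mu|^2\in\Delta_\mu\mathcal P_{k-1}$, contradicting (X2). So $\pi$ is the identity.

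By (9), Corollary 7(b) and (X2), each $y_\mu$ is a unimodular multiple of $x_\mu$ or $\bar x_\mu$. Next reduce (3) modulo $\mathcal S_{h_m}$ and divide by $\varepsilon_m^3$. Replacing $h'_m$ by $h_m$ in the second-order term costs only $O(\varepsilon_m^4)$. In the limit,
$$E_3(h,y)-E_3(h,x)\in\mathcal S_h .$$
By Corollary 7(b), corresponding holonomies of $x$ and $y$ have equal real parts.

By (X3), within any triangle either all or none of the nonconstant amplitudes are conjugated. Triangles $(s,\mu s,\mu\nu s)$ link any two one-site moves at different sites, and link every larger move to a one-site move. So the choice is the same throughout. After a transposition if necessary, $y=e^{i\theta}x$. By (X3) again, $\theta$ is pure gauge modulo $2\pi$. We may therefore assume $y=x$.

After further diagonal local unitaries, both $H_m$ and $H'_m$ have the form
$$\tilde h+\varepsilon_me^{i\theta}(x+\zeta),\qquad(\tilde h,\zeta,\theta)\to(h,0,0).$$
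Here $\zeta\in V$ is normalized, off-diagonal and orthogonal to the phase orbit of $x$. The phase $\theta$ lies in a fixed real complement to the pure gauge phases.

Take the Jacobian of the labelled eigenvalues in $(\tilde h,\zeta,\theta)$, and divide its three blocks by $1$, $\varepsilon_m^2$ and $\varepsilon_m^3$. On the segment joining the two parameter points, it converges uniformly to the linear map (8).

That map is injective on these parameters, by Lemma 8. Normalization removes $c_1,c_2$ in (X1), since $\Delta_\mu(0)\ne0$. Hermiticity makes $c$ imaginary, and orthogonality then removes it. The average of the Jacobian along the segment is therefore injective for large $m$. The eigenvalues at the two ends agree, so the parameter points coincide. ∎

## 8. The critical locus has codimension at least two

Let $\sigma(H)=(\operatorname{tr}H^j)_{1\le j\le d^n}$. Its fibres in $V$ are the isospectral classes. It is proper on $V$, because it includes $\operatorname{tr}H^2$.

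**Proposition 10.** The variety $\{H\in V_{\mathbb C}:\operatorname{rank}d\sigma_H<D\}$ has codimension at least two.

*Proof.* *Step 1: a pencil.* Split the edges of each owner and type into two halves. Let $b_1,b_2$ be the corresponding sums of the $\chi_e$. Choose generic $\lambda_1,\lambda_2\in\mathcal P_1$. Every
$$h=\alpha(\lambda_1+b_1)+\beta(\lambda_2+b_2),\qquad(\alpha,\beta)\in\mathbb C^2\setminus\{0\},$$
is special. We claim that for each such $h$ there is a ball of radius $L$ on which every $h(s)$ is a simple eigenvalue of $h$.

To a pair $s\ne s'$ associate the vector $(\ell(\lambda_1)+c_1,\ell(\lambda_2)+c_2)$, where $\ell(\lambda)=\lambda(s)-\lambda(s')$ and $c_j=b_j(s)-b_j(s')$. Two pairs with $h(s)=h(s')$ have proportional vectors. By genericity, their determinant vanishes identically in $\lambda_1,\lambda_2$. After reversing one pair if necessary, they therefore have the same $\ell$ and the same $c_1$.

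So all coincidences come from one move $a\to a'$, with support $S$ of arbitrary size. Every configuration involved satisfies
$$s|_S\in\{a,a'\},\qquad \Phi(s):=b_1(a,s|_{S^c})-b_1(a',s|_{S^c})=c_1 .$$

If $|S|\ge2L+2$, centre the ball at a configuration that agrees with $a$ on $L+1$ sites of $S$ and with $a'$ on $L+1$ others.

Otherwise, by (4), $\Phi$ contains at least $r-|S|$ distinct nonconstant characters with coefficients of modulus at least $|1-\omega|$. Parseval's identity gives $z$ with $|\Phi(z)-c_1|\ge|1-\omega|\sqrt{r-|S|}$. Changing one site changes $\Phi$ by at most $4|S|$. For large $r$, $\mathrm{Ball}(z,L)$ therefore has the required property.

*Step 2: rank near the pencil.* Fix such an $h$ and such a ball, and let $N$ be the dimension of the space of phases. The domain of (8) has dimension $\dim V+N$. In its kernel, $\dot h$ is determined by $(\dot x,\theta)$. By Lemma 8 the kernel has dimension at most
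$$N+nd(d-1)+n(d-1)=N+g .$$
So (8) has rank at least $D$.

At $\tilde h+\varepsilon\tilde x$, differentiate the eigenvalues labelled by the ball in the directions $\dot h$, $\varepsilon^{-1}\dot x$ and $\varepsilon^{-2}i\theta\tilde x$. By (3), the result tends to (8) as $(\tilde h,\tilde x,\varepsilon)\to(h,x,0)$. Simple eigenvalues are locally holomorphic functions of $\sigma$. Hence
$$\operatorname{rank}d\sigma_{\tilde h+\varepsilon\tilde x}\ge D\tag{10}$$
for all complex $(\tilde h,\tilde x)$ near $(h,x)$ and all small $\varepsilon\ne0$. In particular the variety is proper.

*Step 3: no hypersurface.* Suppose the variety has a component $\{P=0\}$, with $P$ irreducible. The connected groups $\mathbb C^*$ and $G^0$ preserve this component. Since $G^0$ has no nontrivial characters, $P$ is homogeneous and $G^0$-invariant. Write
$$P(\tilde h+\varepsilon\tilde x)=\varepsilon^jP_0(\tilde h,\tilde x)+O(\varepsilon^{j+1}),\qquad P_0\not\equiv0.$$
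By (10) and Hurwitz's theorem, $P_0(h,x)\ne0$ for every nonzero $h$ in the pencil.

But $P_0(h,x)$ is a binary form in $(\alpha,\beta)$ of degree $\deg P-j$. A binary form with no nontrivial complex zero has degree zero. So $j=\deg P$, which means that $P$ does not depend on the diagonal part.

By invariance, $P$ is unchanged by translation along every $G^0$-conjugate of $\mathcal P_k$. These conjugates span $V_{\mathbb C}$, because every tensor product of one-site Hermitian operators is diagonalized by $G^0$. So $P$ is constant, a contradiction. ∎

## 9. The dimension count and proof of the theorem

We use the standard properties of semialgebraic dimension [BCR]. Following [O], for a semialgebraic $\mathcal X\subset V$ put
$$\mathcal U(\mathcal X)=\{H\in V:H\text{ is unitarily equivalent to a member of }\mathcal X\}=\sigma^{-1}(\sigma(\mathcal X)).$$
This set is semialgebraic.

Let $\mathcal B_1\subset V$ be the set where $\operatorname{rank}d\sigma<D$. Let $\mathcal B_2$ be the set with infinite stabilizer in $G^0$. Their union $\mathcal B$ is closed and invariant. Outside $\mathcal B$, the rank of $d\sigma$ is exactly $D$.

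**Lemma 11.** The closed set $\mathcal U(\mathcal B)$ has codimension at least two in $V$.

*Proof.* Up to $G^0$, an element of $\mathcal B_2$ commutes with a nonzero sum $\sum A_i$ of traceless diagonal one-site operators. Only finitely many centralizers in $V$ arise, since their complexifications are sums of weight spaces.

Say $A_1\ne0$. Then $\operatorname{ad}A_1$ has at least three distinct eigenvalues on $\mathfrak{sl}_d$. So for each $j\ne1$ and each of the $d^2-1$ weight vectors at site $j$, at least two weight vectors at site $1$ give a product of nonzero weight. The centralizer therefore has codimension at least $2(d^2-1)(n-1)\ge g+2$. Hence
$$\dim\sigma(\mathcal B_2)\le D-2,\qquad\dim\mathcal B_2\le\dim V-2 .$$

By Proposition 10, $\dim\mathcal B_1\le\dim V-2$. The fibres of $\sigma$ on $\mathcal B_1\setminus\mathcal B_2$ contain orbits of dimension $g$. Thus $\dim\sigma(\mathcal B)\le D-2$. Outside $\mathcal B$ the fibres of $\sigma$ have dimension $g$, so
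$$\dim(\mathcal U(\mathcal B)\setminus\mathcal B)\le\dim\sigma(\mathcal B)+g\le\dim V-2 .$$
Closedness follows from properness of $\sigma$. ∎

**Proof of the theorem.** By Lemma 11, $V'=V\setminus\mathcal U(\mathcal B)$ is open, dense and connected. Let $\mathcal D$ be the interior of the set of determined Hamiltonians. It meets $V'$, by Proposition 9.

Fix $H\in V'$. Its whole isospectral class avoids $\mathcal B$. The class is therefore a compact manifold of dimension $g$, made up of finitely many $G^0$-orbits. Choose a small transversal disc $\Sigma_i$ of dimension $D$ at one point of each orbit. The map $\sigma$ embeds $\Sigma_i$ analytically. Near $\sigma(H)$, its image is the zero set of a real analytic function $F_i$.

By properness, there is a ball $W\subset V'$ about $H$ such that everything isospectral to a point of $W$ lies in $\bigcup_iG^0\Sigma_i$. For each $i$, either $F_i\circ\sigma$ has nowhere dense zero set in $W$, or it vanishes identically. In the second case
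$$\psi_i=(\sigma|_{\Sigma_i})^{-1}\circ\sigma$$
is analytic on $W$. Outside a closed nowhere dense subset of $W$, the isospectral class of $\tilde H$ is the union of the orbits $G^0\psi_i(\tilde H)$ over these $i$.

Suppose $\mathcal D$ meets $W$. For every $G$-invariant polynomial $p$, the identity $p\circ\psi_i=p$ holds on $\mathcal D\cap W$. By analyticity it holds on $W$. Invariant polynomials separate the orbits of a compact group, so $\psi_i(\tilde H)\in G\tilde H$ throughout $W$. Therefore $\mathcal D$ is dense in $W$.

It follows that $\overline{\mathcal D}\cap V'$ is nonempty, open and closed in $V'$. Hence $\mathcal D$ is dense in $V$. The undetermined Hamiltonians form a semialgebraic set, by the Tarski–Seidenberg theorem. This set has empty interior, so it lies in a proper real algebraic subset. ∎
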